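\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Decision trees without positive association]{Decision trees and sharp percolation thresholds for random fields without positive association}
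\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an OSSS inequality for random fields that need not be monotonic or Markov. Under a finite-energy condition, a field and all its conditional distributions satisfy the inequality, with revealments averaged against a summable kernel, if and only if the conditional correlations are summable. We deduce that percolation on such fields has a sharp phase transition on every quasi-transitive graph. The cluster volume has exponential tails below the threshold, and the percolation probability grows at least linearly above it. Examples include repulsive lattice gases of unbounded range, determinantal processes, and high-temperature Ising models with couplings of both signs. The proof uses the sequential embedding from disagreement coupling to erase the information collected by a decision tree, and it follows one disagreement at a time along a random ordering of the sites.
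\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

A percolation transition is called sharp if clusters have exponential tails at every parameter below the threshold. For independent percolation, sharpness was proved by Menshikov \cite{Men} and by Aizenman and Barsky \cite{AB}. For dependent models, the main tool is the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}. It bounds the variance of a function by its influences, each weighted by the probability that a decision tree reads the corresponding coordinate. Originally a statement about product measures, it was extended to monotonic measures by Duminil-Copin, Raoufi and Tassion \cite{DRT}.

Monotonicity is a restrictive hypothesis. One antiferromagnetic coupling destroys it, however weak, and it fails for repulsive gases and determinantal processes. Van den Berg and Don \cite{BD} asked for which other measures a version of the OSSS inequality holds. We give two kinds of results.
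\begin{enumerate}
\item \textbf{An OSSS inequality without monotonicity.} For fields of finite energy, we prove the inequality whenever the conditional two-point correlations are bounded by a summable kernel. The signs of the correlations play no role, and the kernel need not be small. The condition is also necessary if the inequality, in the form we prove, is to survive conditioning.
\item \textbf{Sharp phase transitions.} On any quasi-transitive graph, percolation on such a field is sharp under independent thinning and under independent sprinkling. For high-temperature Ising models with arbitrary many-body couplings, it is sharp in the external field. We assume neither amenability, nor finite range, nor any rate of decay beyond summability.
\end{enumerate}

Earlier applications of the OSSS inequality to dependent models follow one of two routes.
\begin{enumerate}
\item \textbf{Monotone sampling.} In \cite{DRT}, the field is sampled site by site, and monotonicity turns the effect of resampling one variable into a covariance. This was extended to the continuum Widom--Rowlinson model \cite{DH} and, recently, to real-valued spin models \cite{PV} and weakly monotonic measures \cite{MP}. All these versions require an order-preserving property.
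\item \textbf{Independent input.} If a model is a function of independent variables, one can apply the product inequality, or its Poisson version \cite{LPY}, to those variables. Their influences must then be compared with the derivative in the model parameter. This has been done for particular models, see for instance \cite{AABT,HS}.
\end{enumerate}
Outside these two settings, the only OSSS inequality we know of is the one in \cite{BD} for uniformly drawn subsets of fixed size.

Our approach comes from disagreement coupling, introduced by van den Berg and Maes \cite{BM}, in the form developed by Hirsch, Otto and Svane \cite{HOS} following \cite{BL,LO}. There, a Gibbs process is built sequentially from its conditional retention probabilities, which couples different boundary conditions. A disagreement then passes from one point to another only with a probability given by their interaction, so that it stays within a cluster of a random connection model.

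We regard the answers obtained by a decision tree as a boundary condition, and we use the sequential embedding to transport the conditioned field back to the unconditioned one. Each query perturbs this transport along a cluster of disagreements. Bounding the size of that cluster is not enough, because influences only measure the effect of changing one spin. We therefore expand the perturbation linearly, so that one disagreement is present at a time and the rest of the configuration keeps its correct law. The result is a sum over paths that increase in the sampling order. If this order is uniformly random, a path of length $\ell$ receives the weight $1/(\ell+1)!$, and the sum converges for every summable kernel.

Several ingredients are standard. The embedding is a Knothe--Rosenblatt coupling, and revealing sites in random order is familiar from localization schemes \cite{CE}. The deduction of sharpness from the inequality follows \cite{DRT} and the ghost-field argument of Hutchcroft \cite{Hut}. The derivative in the external field is computed by the Helffer--Sj\"ostrand method \cite{HeS}.

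Section \ref{sec:mod} introduces the setting, Section \ref{sec:res} states the theorems, and Section \ref{sec:exa} gives examples. In Section \ref{sec:emb} we construct the embedding and prove the inequality, postponing the main estimate to Section \ref{sec:pemb}. Section \ref{sec:sharp} proves the sharpness results, and Section \ref{sec:pexa} verifies the examples.

\section{Model}\label{sec:mod}

\subsection{Random fields}
Let $V$ be a finite or countable set of sites, let $S=\{0,\dots,q-1\}$, and let $\omega$ be a random element of $S^V$ with law $\mu$. A \emph{pinning} is a configuration $\xi\in S^A$ on a finite set $A\subseteq V$ with $\mu(\omega_A=\xi)>0$. We write $\mu^\xi$ for the law of $\omega$ given $\omega_A=\xi$, and $\mu^\xi_x$ for its marginal at $x$. We use two conditions.

\begin{itemize}
\item[\textbf{(F)}] \emph{Finite energy with a safe spin.} There is $b>0$ such that, for every pinning $\xi$ and every site $x$ outside its domain,
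\[
\mu_x^\xi(0)\ge b\qquad\text{and}\qquad \mu_x^\xi(a)\in\{0\}\cup[b,1]\quad\text{for all }a\in S.
\]
\item[\textbf{(C)}] \emph{Summable conditional correlations.} There is $k\colon V\times V\to[0,\infty)$ with
\[
K:=\sup_{y}\sum_{x}k(x,y)<\infty
\]
such that $\dtv(\mu_y^{\xi},\mu_y^{\xi'})\le k(x,y)$ whenever $\xi,\xi'$ are pinnings on the same domain that differ only at $x$, and $y$ lies outside this domain.
\end{itemize}

Condition (F) allows hard constraints, as long as the spin $0$ is always permitted. Both conditions pass, with the same constants, to marginals on subsets of $V$ and to the conditional laws $\mu^\xi$ on the unpinned sites.

For a full or partial configuration $z$, let $z^{x\to0}$ be obtained by setting the spin at $x$ to $0$. If $z$ is a pinning on $A\ni x$, then (F) gives
\begin{equation}\label{eq:del}
\mu\big(\omega_{A\sm\{x\}}=z_{A\sm\{x\}}\big)\le b^{-1}\mu\big(\omega_A=z^{x\to0}\big).
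\end{equation}
In particular, $z^{x\to0}$ is again a pinning.

\subsection{Decision trees}
Let $V$ be finite. A \emph{decision tree} queries the spins at distinct sites, one at a time. The next site, and the decision to stop, are functions of the answers so far. The tree \emph{determines} $f\colon S^V\to\R$ if $f(\omega)$ is almost surely a function of the answers at the time it stops. The \emph{revealment} $\delta_x$ is the probability that $x$ is queried. The \emph{influence} of $x$ on $g\colon S^V\to\R$ is
\[
\Inf_x(g):=\E\big|g(\omega)-g(\omega^{x\to0})\big|.
\]

\subsection{Percolation}
For the percolation results, $V$ is the vertex set of an infinite, connected, locally finite graph $G$ with maximal degree $\Delta$. We fix a group of automorphisms of $G$ with finitely many orbits, and \emph{invariant} refers to this group. Given an invariant random set of \emph{open} sites depending on a parameter $s$, let $C_x$ be the open cluster of $x$, with $C_x=\es$ if $x$ is closed. Put
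\[
\psi_n(s):=\max_{x}\P_s(|C_x|\ge n),\qquad \theta(s):=\max_x\P_s(|C_x|=\infty)=\lim_{n\to\infty}\psi_n(s).
\]
Bond percolation is included by passing to the line graph.

\section{Main results and conditions}\label{sec:res}

\subsection{The decision tree inequality}
We view $k$ as a matrix and write $I$ for the identity matrix.

\begin{theorem}[OSSS inequality without monotonicity]\label{thm:1}
Let $V$ be finite and let $\mu$ satisfy \textup{(F)}.
\begin{enumerate}
\item[(i)] Assume \textup{(C)} and put $\Gamma:=\frac qb(I+k)\exp(2k/b^2)$. For every $f\colon S^V\to[0,1]$, every decision tree determining $f$, and every $g\colon S^V\to\R$,
\begin{equation}\label{eq:osss}
|\Cov(f,g)|\le\sum_{x,y\in V}\delta_x\,\Gamma(x,y)\,\Inf_y(g).
\end{equation}
The same holds for every conditional law $\mu^\xi$ on the unpinned sites. Moreover,
\[
\max_y\sum_x\Gamma(x,y)\le C_*:=\frac qb(1+K)e^{2K/b^2}.
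\]
\item[(ii)] Conversely, if a nonnegative matrix $\Gamma$ satisfies \eqref{eq:osss} for $\mu$ and all its conditional laws, then \textup{(C)} holds with $k=2\Gamma/b$.
\end{enumerate}
\end{theorem}

In particular,
\[
\Var(f)\le C_*\max_x\delta_x\sum_y\Inf_y(f),
\]
with a constant that does not depend on $|V|$. For product measures we may take $k=0$, and \eqref{eq:osss} is the inequality of \cite{OSSS} up to a constant factor. Since \eqref{eq:osss} is linear in the revealments, it extends to randomized trees by averaging.

\subsection{Sharpness under thinning and sprinkling}
Fix a set of spins $O\subseteq S$. Let $(\eta_x)_{x\in V}$ be independent Bernoulli variables with parameter $p\in(0,1)$, independent of $\omega$. In the \emph{thinned model}, $x$ is open if $\omega_x\in O$ and $\eta_x=1$. In the \emph{sprinkled model}, for which we assume $0\notin O$, the site $x$ is open if $\omega_x\in O$ or $\eta_x=1$.

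\begin{theorem}[Sharpness for weakly dependent fields]\label{thm:2}
Let $\mu$ be invariant and satisfy \textup{(F)} and \textup{(C)}. In either model, let $p_c:=\inf\{p:\theta(p)>0\}$, with $p_c=1$ if this set is empty.
\begin{enumerate}
\item[(i)] For every $p<p_c$ there are $c,C>0$ such that $\psi_n(p)\le Ce^{-cn}$ for all $n$.
\item[(ii)] If $0<p_c<1$, there is $c>0$ such that $\theta(p)\ge c(p-p_c)$ for all $p\ge p_c$.
\end{enumerate}
\end{theorem}

The sprinkled model gives a dichotomy for $\mu$ itself. Either the clusters of $\{x:\omega_x\in O\}$ have exponential tails, or this set percolates after sprinkling with any positive density.

\subsection{Sharpness in the external field}
Let $(J_A)$ be real couplings indexed by the finite nonempty subsets of $V$, and let $h\in\R$. For finite $\Lambda\subseteq V$, the Ising measure on $\{-1,1\}^\Lambda$ is
\[
\mu_{\Lambda,h}(\sigma)\propto\exp\Big(\sum_{A\subseteq\Lambda}J_A\prod_{x\in A}\sigma_x+h\sum_{x\in\Lambda}\sigma_x\Big).
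\]
The spin $-1$ plays the role of $0$, and a site is open if its spin is $+1$. Put
\[
r(x,y):=\one\{x\ne y\}\sum_{A\ni x,y}|J_A|,\qquad \rho:=\sup_x\sum_y r(x,y).
\]
Suppose that the couplings are invariant and $\rho<1$. By Dobrushin's uniqueness theorem \cite[Theorem 8.7]{Geo}, the measures $\mu_{\Lambda,h}$ converge as $\Lambda\uparrow V$ to the unique Gibbs measure $\mu_h$, which is invariant. We call the couplings \emph{antiferromagnetic} if $J_A\le0$ for $|A|=2$ and $J_A=0$ for $|A|>2$.

\begin{theorem}[Sharpness for Ising models with couplings of both signs]\label{thm:3}
Let the couplings be invariant. Assume that $\rho<1/2$, or that they are antiferromagnetic and $\rho<1$. Then there is $h_c\in(-\infty,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] For every $h<h_c$ there are $c,C>0$ such that $\psi_n(h)\le Ce^{-cn}$ for all $n$.
\item[(ii)] If $h_c<\infty$, there is $c>0$ such that $\theta(h)\ge c\min(h-h_c,1)$ for all $h\ge h_c$.
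\end{enumerate}
Moreover, $h_c<\infty$ if and only if Bernoulli site percolation on $G$ has threshold less than $1$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:1} does not contain the results of \cite{DRT} and \cite{BD}. Monotonic measures need not satisfy (C), and subsets of fixed size violate (F). The smallness of $\rho$ in Theorem \ref{thm:3} is used to make $\mu_h$ increase with $h$. Theorems \ref{thm:1} and \ref{thm:2} have no smallness assumption.
\end{remark}

\section{Examples}\label{sec:exa}

The propositions in this section are proved in Section \ref{sec:pexa}.

\subsection{Example for Theorem \ref{thm:2}: Repulsive gases of unbounded range}
Let $v\colon V\times V\to[0,\infty]$ be symmetric and invariant, and let $z>0$. The lattice gas in a finite set $\Lambda$ gives the set $\omega\subseteq\Lambda$ of occupied sites the weight
\[
z^{|\omega|}\prod_{\{x,y\}\subseteq\omega}e^{-v(x,y)},
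\]
where the product is over pairs of distinct sites. The potential $v$ need not be related to the edges of $G$.

As in \cite{BL,HOS}, we associate a random connection model with the gas. Each site is present with probability $z/(1+z)$, and each pair $\{x,y\}$ is a bond with probability $\pi(x,y):=1-e^{-v(x,y)}$, all independently. Write $x\leftrightarrow y$ if a path of present sites and bonds joins $x$ to $y$.

\begin{proposition}\label{pr:gas}
If $\sum_x\P(x\leftrightarrow y)<\infty$ for every $y$, then the finite-volume gases converge to an invariant measure satisfying \textup{(F)} and \textup{(C)}.
\end{proposition}

Thus Theorem \ref{thm:2} applies whenever the random connection model has finite mean cluster size. This includes potentials with a hard core and an arbitrarily slow summable tail.

\subsection{Example for Theorem \ref{thm:2}: Mixing Gibbs measures}

\begin{proposition}\label{pr:dob}
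Suppose that $\rho<1$ and $|h|+\sup_x\sum_{A\ni x}|J_A|\le H$. Then every $\mu_{\Lambda,h}$, and every limit of these measures, satisfies \textup{(F)} with $b=(1+e^{2H})^{-1}$ and \textup{(C)} with the symmetric kernel $k=\sum_{\ell\ge1}r^\ell$.
\end{proposition}

On $\Z^d$, exponential strong spatial mixing for arbitrary pinnings gives (C) directly, with $k(x,y)=Ce^{-c|x-y|}$. For example, Theorem \ref{thm:2} covers the hard-core model on $\Z^d$ below the uniqueness threshold of the $2d$-regular tree \cite{Wei}.

\subsection{Example for Theorem \ref{thm:2}: Determinantal processes}
Let $\varphi\colon\R^d/\Z^d\to(0,1)$ be continuous. The determinantal process with symbol $\varphi$ is the stationary random subset of $\Z^d$ that contains each finite set $A$ with probability $\det(\hat\varphi(x-y))_{x,y\in A}$, see \cite{LS}. It is negatively associated, and its $p$-thinning is the determinantal process with symbol $p\varphi$.

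\begin{proposition}\label{pr:det}
If $\varphi\in C^m$ for an integer $m>d/2$, then the process satisfies \textup{(F)} and \textup{(C)}.
\end{proposition}

Hence percolation is sharp in the family of symbols $(p\varphi)_{0<p<1}$.

\subsection{Example for Theorem \ref{thm:1}: Query complexity}
The original application in \cite{OSSS} was a lower bound on the number of queries needed to compute a symmetric increasing function. It extends to dependent inputs as follows.

\begin{proposition}\label{pr:query}
Let $V$ be finite, let $\rho<1/2$, and let $H$ be as in Proposition \ref{pr:dob}. Suppose that the couplings and the increasing function $f\colon\{-1,1\}^V\to\{0,1\}$ are invariant under a transitive group of permutations of $V$. Then, under $\mu_{V,h}$, every decision tree determining $f$ makes at least $c\,(|V|\Var f)^{2/3}$ queries on average, where $c=c(\rho,H)>0$.
\end{proposition}

\section{The sequential embedding}\label{sec:emb}

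In this section, $V$ is finite, $\mu$ satisfies (F) and (C), and $g\colon S^V\to\R$ is fixed. We choose an ordering of $V$ and use it to identify $V$ with $\{1,\dots,n\}$. We write $[i]=\{1,\dots,i\}$, and $X_{<i}$ and $X_{\le i}$ for the initial segments of a configuration $X$.

\subsection{Coupling two spins}
For a probability vector $\alpha$ on $S$, divide $[0,1)$ into consecutive intervals $U_0(\alpha),\dots,U_{q-1}(\alpha)$ of lengths $\alpha(0),\dots,\alpha(q-1)$. For a second probability vector $\beta$ and for $a$ with $\alpha(a)>0$, define
\[
Q_{\alpha,\beta}(a,c):=\frac{|U_a(\alpha)\cap U_c(\beta)|}{\alpha(a)},\qquad c\in S.
\]
This Markov kernel maps $\alpha$ to $\beta$. It vanishes if $\beta(c)=0$, and it is the identity if $\alpha=\beta$.

\begin{lemma}[Perturbing the coupling]\label{lem:Q}
For every $c\in S$,
\begin{align}
\sum_a\alpha(a)\,\big|Q_{\alpha,\beta}(a,c)-Q_{\alpha,\beta'}(a,c)\big|&\le2\,\dtv(\beta,\beta').\label{eq:Qb}
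\end{align}
If the support of $\alpha'$ is contained in that of $\alpha$, then also
\begin{align}
\sum_a\alpha'(a)\,\big|Q_{\alpha,\beta}(a,c)-Q_{\alpha',\beta}(a,c)\big|&\le2q\,\dtv(\alpha,\alpha').\label{eq:Qa}
\end{align}
Terms of weight zero are omitted from both sums.
\end{lemma}

\subsection{Removing a boundary condition}
Let $\xi$ be a pinning and let $X$ be in the support of $\mu^\xi$. For a pinning $y$ on $[i-1]$, put
\[
\alpha_i^\xi(X):=\mu^\xi(\omega_i\in\cdot\mid\omega_{<i}=X_{<i}),\qquad \beta_i(y):=\mu_i^y,
\]
and
\[
P_i^\xi(X,y;c):=Q_{\alpha_i^\xi(X),\beta_i(y)}(X_i,c).
\]
If $i$ is pinned by $\xi$, then $\alpha_i^\xi(X)$ is a point mass, and $P_i^\xi(X,y;\cdot)=\beta_i(y)$.

\begin{definition}[Sequential embedding]\label{def:emb}
Let $z$ be a pinning on $[i]$, where $0\le i\le n$. Set $Y_{\le i}=z$. For $j=i+1,\dots,n$, draw $Y_j$ from $P_j^\xi(X,Y_{<j};\cdot)$, using fresh randomness. We write $\mathbf E^\xi_{X,z}$ for the expectation over $Y$ with $X$ fixed, and put
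\[
h_i^\xi(X,z):=\mathbf E^\xi_{X,z}[g(Y)],\qquad M^\xi g(X):=h_0^\xi(X,\es).
\]
\end{definition}

Every initial segment of $Y$ is a pinning, so the construction is well defined.

\begin{lemma}[Correctness of the embedding]\label{lem:law}
Let $X$ have law $\mu^\xi$, conditioned on any possible value of $X_{\le i}$, and run the embedding from a pinning $z$ on $[i]$. Then the following hold.
\begin{enumerate}
\item[(i)] For $j\ge i$, the variables $X$ and $Y_{\le j}$ are conditionally independent given $X_{\le j}$.
\item[(ii)] The configuration $Y$ has law $\mu^z$.
\end{enumerate}
In particular, $M^\xi g$ has mean $\mu(g)$ under $\mu^\xi$. Moreover, $M^\es g=g$ on the support of $\mu$.
\end{lemma}

\begin{proof}
The law of $Y_{\le j}$ given $X$ depends only on $X_{\le j}$, which is (i). Hence, given $(X_{<j},Y_{<j})$ with $j>i$, the spin $X_j$ has law $\alpha_j^\xi(X)$. It follows that $Y_j$ has conditional law $\beta_j(Y_{<j})$, which proves (ii). Finally, if $\xi=\es$ and $Y_{<j}=X_{<j}$, then $\alpha_j^\es(X)=\beta_j(Y_{<j})$ and so $Y_j=X_j$.
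\end{proof}

Thus $M^\xi$ removes the information in $\xi$, and it changes nothing when $\xi$ is empty. The next proposition is our main estimate. It bounds the effect of one further query, uniformly in the previous answers.

\begin{proposition}[Effect of one query]\label{pr:step}
There are numbers $m_1,\dots,m_n\ge0$, depending only on $\mu$, $k$, $g$ and the ordering, such that
\begin{equation}\label{eq:rec}
m_i\le\frac1b\Inf_i(g)+\frac2{b^2}\sum_{j>i}k(i,j)\,m_j
\end{equation}
and the following holds. Let $\xi$ be a pinning, let $x$ lie outside its domain, let $X$ have law $\mu^\xi$, and let $\xi'$ extend $\xi$ by the value $X_x$ at $x$. Then
\begin{equation}\label{eq:step}
\E\big|M^\xi g(X)-M^{\xi'}g(X)\big|\le2q\Big(m_x+\sum_ik(x,i)\,m_i\Big).
\end{equation}
\end{proposition}

Lemma \ref{lem:Q} and Proposition \ref{pr:step} are proved in Section \ref{sec:pemb}.

\subsection{Proof of Theorem \ref{thm:1}}

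\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) Run the tree on $X\sim\mu$. Let $\xi_t$ be the pinning formed by the first $t$ answers, and let $\tau$ be the number of queries. The tree reaches a node with answers $\xi$ exactly when $X$ agrees with $\xi$. Hence, conditionally on reaching this node, $X$ has law $\mu^\xi$.

By Lemma \ref{lem:law}, $\E[M^{\xi_\tau}g(X)\mid\xi_\tau]=\mu(g)$. Since $f(X)$ is a function of $\xi_\tau$,
\[
\Cov(f,g)=\E\Big[\big(f(X)-\tfrac12\big)\big(g(X)-M^{\xi_\tau}g(X)\big)\Big].
\]
We have $g=M^{\xi_0}g$, so the second factor telescopes along the queries. Applying \eqref{eq:step} at each internal node gives
\begin{equation}\label{eq:tel}
|\Cov(f,g)|\le\frac12\,\E\sum_{t=1}^\tau\big|M^{\xi_{t-1}}g(X)-M^{\xi_t}g(X)\big|\le q\sum_x\delta_x\Big(m_x+\sum_yk(x,y)\,m_y\Big).
\end{equation}

This holds for every ordering $\prec$ of $V$, and only the numbers $m_x$ depend on $\prec$. Iterating \eqref{eq:rec},
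\[
m_x\le\frac1b\sum_{\ell\ge0}\Big(\frac2{b^2}\Big)^\ell\sum_{x=x_0\prec x_1\prec\dots\prec x_\ell}k(x_0,x_1)\cdots k(x_{\ell-1},x_\ell)\,\Inf_{x_\ell}(g).
\]
Now choose $\prec$ uniformly at random. A given sequence of $\ell+1$ distinct sites is increasing with probability $1/(\ell+1)!\le1/\ell!$. The mean of $m_x$ is therefore at most
\[
\frac1b\sum_y\exp(2k/b^2)(x,y)\,\Inf_y(g).
\]
Averaging \eqref{eq:tel} over $\prec$ proves \eqref{eq:osss}.

For $\mu^\xi$, the same argument uses the restriction of $k$ to the unpinned sites, which can only decrease the entries of $\Gamma$. The bound by $C_*$ follows because the maximal column sum is a submultiplicative matrix norm.

(ii) Let $x\ne y$ be outside the domain of $\xi$, let $\mu_x^\xi(a)>0$, and let $\xi^a$ extend $\xi$ by the value $a$ at $x$. Apply \eqref{eq:osss} under $\mu^\xi$ to $f=\one\{\omega_x=a\}$, to $g=\one\{\omega_y\in B\}$ with $B\subseteq S$, and to the tree that queries only $x$. This gives
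\[
\mu_x^\xi(a)\,\big|\mu_y^{\xi^a}(B)-\mu_y^\xi(B)\big|\le\Gamma(x,y).
\]
By (F), $\dtv(\mu_y^{\xi^a},\mu_y^\xi)\le\Gamma(x,y)/b$. The triangle inequality completes the proof.
\end{proof}

\section{Sharp phase transitions}\label{sec:sharp}

\subsection{A criterion for one-parameter families}
In this subsection, a site is open if its spin lies in a fixed subset of $S$. A \emph{local increasing event} is an increasing event of the set of open sites that depends on finitely many sites.

\begin{proposition}\label{pr:family}
Let $(\mu_s)_{s\in[s_0,s_1]}$ be invariant measures satisfying \textup{(F)} and \textup{(C)} with common constants $b$ and $K$. Suppose that there is $\gamma>0$ such that, for every local increasing event $E$, the map $s\mapsto\mu_s(E)$ is Lipschitz and
\begin{equation}\label{eq:russo}
\frac{\mathrm d}{\mathrm ds}\mu_s(E)\ge\gamma\sum_x\Inf_x(\one_E)\qquad\text{for almost every }s,
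\end{equation}
with influences taken under $\mu_s$. Then there are $s_*\in[s_0,s_1]$ and $c>0$ such that $\psi_n(s)$ decays exponentially in $n$ for every $s<s_*$, and $\theta(s)\ge c(s-s_*)$ for every $s\ge s_*$.
\end{proposition}

\begin{proof}
Put $\Sigma_n:=\sum_{j=0}^{n-1}\psi_j$, where $\psi_0=1$. By \eqref{eq:russo}, the functions $\psi_n$ and $\Sigma_n$ are nondecreasing in $s$.

\smallskip\noindent\textbf{Differential inequality.}
We use the exploration from \cite{Hut}. Fix $s$, a site $o$ and $n\ge1$. Let $\Lambda$ be the ball of radius $n$ around $o$, and let $C_o^\Lambda$ be the open cluster of $o$ within $\Lambda$. Then
\[
g:=\one\{|C_o|\ge n\}=\one\{|C_o^\Lambda|\ge n\}.
\]

Colour each site of $\Lambda$ green with probability $1-e^{-1/n}$, independently of everything else. For a given colouring, let $f$ be the indicator that $C_o^\Lambda$ contains a green site. It is determined by the following tree. First query all green sites. Then keep querying unqueried sites of $\Lambda$ that are adjacent to a site already found open, until none is left.

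A queried site is green or has a neighbour whose cluster contains a green site. For every site $u$,
\begin{equation}\label{eq:mag}
\E\big[1-e^{-|C_u|/n}\big]\le\frac1n\E\big[\min(|C_u|,n)\big]\le\frac{\Sigma_n}n.
\end{equation}
Since $\Sigma_n\ge1$, each revealment, averaged over the colouring, is at most $(\Delta+1)\Sigma_n/n$.

The average of $f$ over the colouring is $1-e^{-|C_o^\Lambda|/n}$. This is at least $1-e^{-1}$ when $g=1$, and its mean is at most $\Sigma_n/n$ by \eqref{eq:mag}. Apply Theorem \ref{thm:1} to the marginal of $\mu_s$ on $\Lambda$ and average over the colouring. We obtain
\[
\Big(1-e^{-1}-\frac{\Sigma_n}n\Big)\,\mu_s(|C_o|\ge n)\le C_*(\Delta+1)\frac{\Sigma_n}n\sum_x\Inf_x(g).
\]

By invariance, $\psi_n$ is a maximum of finitely many Lipschitz functions. At almost every $s$, its derivative equals that of a function attaining the maximum. Hence \eqref{eq:russo} yields constants $c_1,c_2>0$, independent of $n$ and $s$, with
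\begin{equation}\label{eq:ode}
\psi_n'\ge\Big(c_1\frac n{\Sigma_n}-c_2\Big)\psi_n\qquad\text{almost everywhere.}
\end{equation}

It remains to integrate \eqref{eq:ode}, which we do as in \cite[Lemma 3.1]{DRT}. Let
\[
s_*:=\inf\Big\{s:\limsup_{n\to\infty}\frac{\log\Sigma_n(s)}{\log n}\ge1\Big\},
\]
with $s_*=s_1$ if the set is empty.

\smallskip\noindent\textbf{Below $s_*$.}
Let $s<t<u<s_*$. There is $\varepsilon>0$ with $\Sigma_n(u)\le n^{1-\varepsilon}$ for all large $n$. Integrating \eqref{eq:ode} over $[t,u]$ gives
\[
\psi_n(t)\le\exp\big(-(c_1n^\varepsilon-c_2)(u-t)\big)
\]
for all large $n$. Thus $\Sigma:=\sup_n\Sigma_n(t)$ is finite. Integrating over $[s,t]$ now gives
\[
\psi_n(s)\le\exp\big(-(c_1n/\Sigma-c_2)(t-s)\big).
\]

\smallskip\noindent\textbf{Above $s_*$.}
Put $R_n:=\sum_{j=1}^n\psi_j/j$, so that $R_n/\log n\to\theta$ pointwise. Since $\psi_j/\Sigma_j\ge\log(\Sigma_{j+1}/\Sigma_j)$ and $\Sigma_1=1$, inequality \eqref{eq:ode} implies
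\[
R_n'\ge c_1\log\Sigma_{n+1}-c_2R_n.
\]
For $s_*<t<s$, integration over $[t,s]$ and monotonicity give
\[
\big(1+c_2(s_1-s_0)\big)R_n(s)\ge c_1(s-t)\log\Sigma_{n+1}(t).
\]
Divide by $\log n$, take the upper limit in $n$, and let $t\downarrow s_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Regard $(\omega_x,\eta_x)_{x\in V}$ as a field with spin space $S\times\{0,1\}$ and safe spin $(0,0)$. It satisfies (C) with the same kernel, and (F) with constant $b\min(p,1-p)$. The constants are therefore uniform on compact subintervals of $(0,1)$.

Let $E$ be a local increasing event. Its probability is a polynomial in $p$. In both models the safe spin is closed, so
\[
\Inf_x(\one_E)=\P(x\text{ is open and pivotal for }E).
\]
We apply Russo's formula conditionally on $\omega$. In the thinned model, it gives
\[
\frac{\mathrm d}{\mathrm dp}\P_p(E)=\sum_x\P(\omega_x\in O,\ x\text{ is pivotal})\ge\sum_x\Inf_x(\one_E).
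\]
In the sprinkled model, we use that the pivotality of $x$ depends only on finitely many other sites. By (F) and $0\notin O$,
\[
\frac{\mathrm d}{\mathrm dp}\P_p(E)=\sum_x\P(\omega_x\notin O,\ x\text{ is pivotal})\ge b\sum_x\P(x\text{ is pivotal})\ge b\sum_x\Inf_x(\one_E).
\]
Hence Proposition \ref{pr:family} applies on every compact subinterval of $(0,1)$.

For (i), take an interval contained in $(0,p_c)$ with $p$ in its interior. Since $\theta$ vanishes on it, $s_*$ is its right endpoint. For (ii), take an interval with $p_c$ in its interior. Then $s_*=p_c$, and the linear bound extends to all larger $p$ by monotonicity, with a smaller constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Let $N$ be the number of spins equal to $+1$. Write $\sigma^{x,\pm}$ for $\sigma$ with the spin at $x$ set to $\pm1$, and put $D_xF(\sigma):=F(\sigma^{x,+})-F(\sigma^{x,-})$. Under $\mu_{\Lambda,h}$, the conditional probability of $\sigma_x=+1$ given all other spins is
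\[
p_x(\sigma)=\frac12+\frac12\tanh\Big(h+\sum_{x\in A\subseteq\Lambda}J_A\prod_{y\in A\sm\{x\}}\sigma_y\Big).
\]
Since $\tanh$ is $1$-Lipschitz,
\begin{equation}\label{eq:dob}
|D_yp_x|\le r(x,y)\qquad\text{for }y\ne x.
\end{equation}

\begin{lemma}[Derivative in the field]\label{lem:field}
Put $u_-:=(1-2\rho)/(1-\rho)$ if $\rho<1/2$, or $u_-:=1-\rho$ if the couplings are antiferromagnetic and $\rho<1$. For every finite $\Lambda$ there are functions $u_x$, $x\in\Lambda$, with values in $[u_-,(1-\rho)^{-1}]$ such that, under $\mu_{\Lambda,h}$,
\begin{equation}\label{eq:HS}
\Cov(g,N)=\sum_{x\in\Lambda}\E\big[p_x(1-p_x)\,u_x\,D_xg\big]\qquad\text{for all }g.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_yF(\sigma):=F(\sigma^{y,-})+p_y(\sigma)D_yF(\sigma)$, and let $L:=\sum_y(E_y-I)$ be the heat-bath generator. It is irreducible and reversible, so there is $F$ with $-LF=N-\E N$. Put $u_x:=D_xF$. Then $\Cov(g,N)=\E[g\,(-LF)]$ is the Dirichlet form of $g$ and $F$, which is the right-hand side of \eqref{eq:HS}.

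We have $D_xE_xF=0$. For $y\ne x$,
\[
D_xE_yF(\sigma)=\bar u_{x,y}(\sigma)+D_xp_y(\sigma)\,u_y(\sigma^{x,-}),
\]
where
\[
\bar u_{x,y}(\sigma):=p_y(\sigma^{x,+})\,u_x(\sigma^{y,+})+\big(1-p_y(\sigma^{x,+})\big)\,u_x(\sigma^{y,-}).
\]
Applying $D_x$ to the equation for $F$ therefore gives
\[
u_x(\sigma)+\sum_{y\ne x}\big(u_x(\sigma)-\bar u_{x,y}(\sigma)\big)=1+\sum_{y\ne x}D_xp_y(\sigma)\,u_y(\sigma^{x,-}).
\]

Let $\overline u$ and $\underline u$ be the maximum and the minimum of $u_x(\sigma)$ over $x$ and $\sigma$. The sum on the left is nonnegative at a maximizer and nonpositive at a minimizer. With $U:=\max(|\overline u|,|\underline u|)$, the bound \eqref{eq:dob} gives
\[
1-\rho U\le\underline u\le\overline u\le1+\rho U.
\]
Hence $U\le(1-\rho)^{-1}$ and $\underline u\ge(1-2\rho)/(1-\rho)$.

For antiferromagnetic couplings we have $D_xp_y\le0$, so
\[
\overline u\le1+\rho\max(-\underline u,0),\qquad \underline u\ge1-\rho\max(\overline u,0).
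\]
If $\underline u<0$, these imply $(1-\rho^2)\underline u\ge1-\rho>0$, a contradiction. Thus $\underline u\ge0$, so $\overline u\le1$ and $\underline u\ge1-\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Restrict $h$ to a compact interval. By Proposition \ref{pr:dob}, (F) and (C) hold with uniform constants. Let $E$ be a local increasing event and let $\Lambda$ contain the sites on which it depends. Then
\[
\frac{\mathrm d}{\mathrm dh}\mu_{\Lambda,h}(E)=2\Cov(\one_E,N),\qquad D_x\one_E\ge0,\qquad \E D_x\one_E\ge\Inf_x(\one_E).
\]
By Lemma \ref{lem:field}, this derivative is at least $2b^2u_-\sum_x\Inf_x(\one_E)$, and it is bounded uniformly in $\Lambda$. Integrate in $h$ and let $\Lambda\uparrow V$. By dominated convergence, $h\mapsto\mu_h(E)$ is Lipschitz and satisfies \eqref{eq:russo}.

Proposition \ref{pr:family} now gives (i) and (ii) with $h_c:=\inf\{h:\theta(h)>0\}$, as in the proof of Theorem \ref{thm:2}, provided that $h_c>-\infty$.

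To locate $h_c$, put $H_0:=\sup_x\sum_{A\ni x}|J_A|$. The measure $\mu_h$ lies stochastically between the Bernoulli measures with densities $\frac12+\frac12\tanh(h\pm H_0)$. These densities lie in $(0,1)$, and they tend to $0$ as $h\to-\infty$ and to $1$ as $h\to\infty$. Since $G$ has bounded degree, $h_c>-\infty$. The last assertion of the theorem follows from the same comparison.
\end{proof}

\section{Proofs for Section \ref{sec:emb}}\label{sec:pemb}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Each endpoint of $U_c(\beta)$ is the $\beta$-measure of a subset of $S$. It therefore moves by at most $\dtv(\beta,\beta')$ when $\beta$ is replaced by $\beta'$, and
\[
|U_c(\beta)\triangle U_c(\beta')|\le2\dtv(\beta,\beta').
\]
The left-hand side of \eqref{eq:Qb} is at most the length of this symmetric difference.

For \eqref{eq:Qa}, write
\begin{align*}
\alpha'(a)\big(Q_{\alpha,\beta}-Q_{\alpha',\beta}\big)(a,c)
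&=\big(\alpha'(a)-\alpha(a)\big)Q_{\alpha,\beta}(a,c)\\
&\quad+|U_a(\alpha)\cap U_c(\beta)|-|U_a(\alpha')\cap U_c(\beta)|.
\end{align*}
Summed in absolute value over $a$, the first line contributes at most $2\dtv(\alpha,\alpha')$. The second line contributes at most
\[
\sum_a|U_a(\alpha)\triangle U_a(\alpha')|\le2(q-1)\dtv(\alpha,\alpha'),
\]
because there are $q-1$ interior endpoints and each belongs to two intervals.
\end{proof}

To prove Proposition \ref{pr:step}, we first bound the effect of changing one spin of the output $Y$. For a pinning $z$ on $[i]$ and a pinning $y$ on $[i-1]$, define by downward recursion in $i$
\begin{align}
G_i(z)&:=\E_{\mu^z}\big|g(\omega)-g(\omega^{i\to0})\big|+2\sum_{j>i}k(i,j)\,\E_{\mu^z}\big[\widehat G_j(\omega_{<j}^{i\to0})\big],\label{eq:G}\\
\widehat G_i(y)&:=\sum_{c:\,\beta_i(y)(c)>0}G_i(y,c).\nonumber
\end{align}
Here $(y,c)$ extends $y$ by the value $c$ at $i$. These functions do not involve $\xi$ or $X$.

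\begin{lemma}[Propagation of one disagreement]\label{lem:grad}
Let $\xi$ be a pinning and let $X$ have law $\mu^\xi$. For every $i\ge1$ and every pinning $z$ on $[i]$,
\[
\E\Big[\big|h_i^\xi(X,z)-h_i^\xi(X,z^{i\to0})\big|\ \Big|\ X_{\le i}\Big]\le G_i(z)\qquad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
We drop the superscript $\xi$ and use downward induction on $i$. For $i=n$, the two sides are equal.

Let $i<n$. Run the embedding from $z$ and define
\[
H_j:=\mathbf E_{X,z}\big[h_j(X,Y_{\le j}^{i\to0})\big],\qquad i\le j\le n.
\]
In words, we run the embedding up to step $j$, set the spin at $i$ to $0$, and then continue. We have $H_i=h_i(X,z^{i\to0})$ and $H_n=\mathbf E_{X,z}[g(Y^{i\to0})]$. Hence
\begin{equation}\label{eq:hyb}
h_i(X,z)-h_i(X,z^{i\to0})=\mathbf E_{X,z}\big[g(Y)-g(Y^{i\to0})\big]+\sum_{j>i}(H_j-H_{j-1}).
\end{equation}
By Lemma \ref{lem:law}(ii), the absolute value of the first term has conditional mean at most the first term of \eqref{eq:G}.

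Fix $j>i$ and abbreviate $y=Y_{<j}$ and $y^\circ=Y_{<j}^{i\to0}$. By \eqref{eq:del}, the support of $\beta_j(y)$ is contained in that of $\beta_j(y^\circ)$, and by (F) the latter contains $0$. In the sums below, $c$ ranges over the support of $\beta_j(y^\circ)$. By Definition \ref{def:emb},
\[
H_j=\mathbf E_{X,z}\sum_cP_j(X,y;c)\,h_j(X,(y^\circ,c)),\qquad
H_{j-1}=\mathbf E_{X,z}\sum_cP_j(X,y^\circ;c)\,h_j(X,(y^\circ,c)).
\]
Both transition probabilities sum to $1$ in $c$, so
\[
|H_j-H_{j-1}|\le\mathbf E_{X,z}\sum_c\big|P_j(X,y;c)-P_j(X,y^\circ;c)\big|\cdot\big|h_j(X,(y^\circ,c))-h_j(X,(y^\circ,0))\big|.
\]

We take the expectation given $X_{\le i}$ in three steps.
\begin{enumerate}
\item Condition on $(X_{\le j},Y_{<j})$. This fixes the first factor and $y^\circ$. By Lemma \ref{lem:law}(i), the conditional law of $X$ is $\mu^\xi$ given $X_{\le j}$. By the induction hypothesis, the second factor has conditional mean at most $G_j(y^\circ,c)$.
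\item Condition on $(X_{<j},Y_{<j})$. Then $X_j$ has law $\alpha_j(X)$. The pinnings $y$ and $y^\circ$ differ at most at $i$. By \eqref{eq:Qb} and (C), the first factor has conditional mean at most $2k(i,j)$.
\item By Lemma \ref{lem:law}(ii), given $X_{\le i}$, the variable $Y_{<j}$ has the law of $\omega_{<j}$ under $\mu^z$.
\end{enumerate}
Together these give
\[
\E\big[|H_j-H_{j-1}|\ \big|\ X_{\le i}\big]\le2k(i,j)\,\E_{\mu^z}\big[\widehat G_j(\omega_{<j}^{i\to0})\big].
\]
Inserting this in \eqref{eq:hyb} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:step}]
Define $m_i:=\E_\mu[\widehat G_i(\omega_{<i})]$.

\smallskip\noindent\textbf{Proof of \eqref{eq:rec}.}
By (F), every nonzero value of $\beta_i(y)$ is at least $b$. Hence
\[
b\,m_i\le\E_\mu[G_i(\omega_{\le i})]=\Inf_i(g)+2\sum_{j>i}k(i,j)\,\E_\mu\big[\widehat G_j(\omega_{<j}^{i\to0})\big].
\]
By \eqref{eq:del}, the law of $\omega_{<j}^{i\to0}$ has density at most $1/b$ with respect to the law of $\omega_{<j}$. The last expectation is therefore at most $m_j/b$, which proves \eqref{eq:rec}.

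\smallskip\noindent\textbf{Proof of \eqref{eq:step}.}
We run the first $i$ steps of the embedding with $\xi$ and the remaining steps with $\xi'$. That is, we put
\[
L_i:=\mathbf E_{X,\es}^\xi\big[h_i^{\xi'}(X,Y_{\le i})\big],\qquad0\le i\le n.
\]
Then $L_0=M^{\xi'}g(X)$ and $L_n=M^\xi g(X)$. Write $y=Y_{<i}$, and let $c$ range over the support of $\beta_i(y)$. As in the previous proof,
\[
|L_i-L_{i-1}|\le\mathbf E^\xi_{X,\es}\sum_c\big|P_i^\xi(X,y;c)-P_i^{\xi'}(X,y;c)\big|\cdot\big|h_i^{\xi'}(X,(y,c))-h_i^{\xi'}(X,(y,0))\big|.
\]
Here $Y_{<i}$ is generated with $\xi$, so it depends on $X$ only through $X_{<i}$. We again take the expectation in three steps.
\begin{enumerate}
\item Condition on $(X_{\le i},X_x,Y_{<i})$. This fixes $\xi'$, $y$ and the first factor, and $X$ has law $\mu^{\xi'}$ given $X_{\le i}$. By Lemma \ref{lem:grad} applied to $\xi'$, the second factor has conditional mean at most $G_i(y,c)$.
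\item Condition on $(X_{<i},X_x,Y_{<i})$. Then $X_i$ has law $\alpha_i^{\xi'}(X)$, whose support is contained in that of $\alpha_i^\xi(X)$. By \eqref{eq:Qa}, the first factor has conditional mean at most $2q\,\dtv(\alpha_i^\xi(X),\alpha_i^{\xi'}(X))$.

This distance vanishes if $i>x$ or if $i$ is pinned by $\xi$, and it is at most $1$ if $i=x$. In the remaining case, $\alpha_i^\xi(X)$ is a mixture of the laws $\alpha_i^{\xi'}(X)$ over the possible values at $x$, so the distance is at most $k(x,i)$ by (C).
\item By Lemma \ref{lem:law}(ii), $Y_{<i}$ has the law of $\omega_{<i}$ under $\mu$, whatever $\xi$ is.
\end{enumerate}
We conclude that
\[
\E|L_i-L_{i-1}|\le2q\big(\one\{i=x\}+k(x,i)\big)m_i.
\]
Summing over $i$ gives \eqref{eq:step}.
\end{proof}

\section{Proofs for Section \ref{sec:exa}}\label{sec:pexa}

We begin with a lattice version of the cluster exploration in \cite{HOS}. Put $p:=z/(1+z)$. For a finite set $W$ and activities $w\colon W\to[0,z]$, let $\nu_w$ be the gas on $W$ with these activities, and let $Z(w)$ be its partition function. For $D,T\subseteq W$, let $t(W,D,T)$ be the probability that a path of present sites and bonds in $W$ joins $D$ to $T$. A single present site of $D\cap T$ counts as such a path.

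An occupied site $u\notin W$ multiplies the activities by $1-\pi(u,\cdot)$. Let $\mathsf P_u$ be the law of the random set $B\subseteq W$ that contains each site $y$ independently with probability $\pi(u,y)$. Expanding the weights gives
\begin{equation}\label{eq:mix}
\nu_{w(1-\pi(u,\cdot))}=\sum_B\widetilde{\mathsf P}_u(B)\,\nu_{w\one_{W\sm B}},\qquad \widetilde{\mathsf P}_u(B)\propto\mathsf P_u(B)\,Z(w\one_{W\sm B}).
\end{equation}
The partition function on the right decreases with $B$. By the Harris inequality, $\widetilde{\mathsf P}_u$ is stochastically dominated by $\mathsf P_u$.

\begin{lemma}[Disagreement along the random connection model]\label{lem:rcm}
If $w$ and $w'$ agree outside $D$, then the marginals of $\nu_w$ and $\nu_{w'}$ on $T$ are within total variation distance $t(W,D,T)$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. The case $D=\es$ is trivial, so pick $u\in D$. Under both measures, $u$ is occupied with probability at most $p$. We may thus couple the two spins at $u$ so that they differ with probability at most $p$.

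If the spins agree, the resulting activities on $W\sm\{u\}$ agree outside $D\sm\{u\}$. The conditional distance is then at most
\[
t_0:=t(W\sm\{u\},D\sm\{u\},T\sm\{u\}).
\]
If they differ and $u\in T$, we use the bound $t_1:=1$. If they differ and $u\notin T$, we apply \eqref{eq:mix} to the measure in which $u$ is occupied. Since $t$ increases in its second argument, the conditional distance is at most
\[
t_1:=\sum_B\mathsf P_u(B)\,t\big(W\sm\{u\},(D\sm\{u\})\cup B,T\big).
\]
In both cases $t_1\ge t_0$, so the distance is at most $(1-p)t_0+pt_1$. This equals $t(W,D,T)$, as one sees by conditioning on the presence of $u$ and on its bonds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:gas}]
For finite sets $T\subseteq\Lambda\subseteq\Lambda'$, Lemma \ref{lem:rcm} shows that the gases in $\Lambda$ and $\Lambda'$ differ on $T$ by at most
\[
\sum_{y\in T}\sum_{x\notin\Lambda}\P(x\leftrightarrow y).
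\]
Hence the limit as $\Lambda\uparrow V$ exists, does not depend on the exhaustion, and is invariant. It suffices to verify (F) and (C) in finite volume with uniform constants.

Changing a pinned spin at $x$ from vacant to occupied multiplies the activities of the unpinned sites by $1-\pi(x,\cdot)$. By \eqref{eq:mix} and Lemma \ref{lem:rcm}, (C) holds with
\[
k(x,y)=\P(x\leftrightarrow y\mid x\text{ is present})=\P(x\leftrightarrow y)/p.
\]
The column sums are bounded because there are finitely many orbits.

For (F), a site is vacant with conditional probability at least $1-p$. Since $\P(x\leftrightarrow y)\ge p^2\pi(x,y)$, we have $\sum_y\pi(x,y)<\infty$. Therefore the set $N_x:=\{y\ne x:v(x,y)=\infty\}$ is finite, and
\[
s_x:=\sum_{y\notin N_x\cup\{x\}}v(x,y)<\infty.
\]
If a site of $N_x$ is pinned to be occupied, then $x$ is vacant. Otherwise, all sites of $N_x$ are vacant with conditional probability at least $(1-p)^{|N_x|}$. Given this, $x$ is occupied with probability at least $ze^{-s_x}/(1+ze^{-s_x})$. These bounds are uniform in $x$ by invariance.
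\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dob}]
Condition (F) follows from the formula for $p_x$. For (C), we use Dobrushin's comparison theorem \cite[Theorem 8.20]{Geo} in the following form. Let $\nu,\nu'$ be positive measures on a finite product space. Suppose that the single-site conditional law of $\nu$ at $u$ changes by at most $r(u,u')$ in total variation when the spin at $u'$ changes, and that $r$ has row sums less than $1$. Suppose also that the single-site conditional laws of $\nu$ and $\nu'$ at $u$ differ by at most $e(u)$. Then
\[
\dtv(\nu_y,\nu'_y)\le\sum_{\ell\ge0}\sum_ur^\ell(y,u)\,e(u).
\]
Apply this to $\mu_{\Lambda,h}$ under two pinnings that differ at $x$. By \eqref{eq:dob}, we may take $e(u)=r(u,x)$. This gives the stated kernel, with $K\le\rho/(1-\rho)$. Both conditions pass to limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:det}]
Let $\mathsf K(x,y):=\hat\varphi(x-y)$, and choose $b>0$ with $b\le\varphi\le1-b$. Then $\|\mathsf K-\frac12I\|\le\frac12-b$ in operator norm.

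Let $\xi$ be a configuration on a finite set $A$, with vacant set $A_0$, and put $M:=\mathsf K_{A,A}-\one_{A_0}$, where $\one_{A_0}$ is the diagonal projection onto $A_0$. By inclusion--exclusion, $\xi$ has probability $(-1)^{|A_0|}\det M$. The matrix $M$ is the sum of $\mathsf K_{A,A}-\frac12I$ and a diagonal matrix with entries $\pm\frac12$. Hence $\|M^{-1}\|\le1/b$.

Let $B$ be a finite set disjoint from $A$. By the Schur complement formula, the process on $B$ given $\xi$ is determinantal with kernel
\[
\mathsf K^\xi:=\mathsf K_{B,B}-\mathsf K_{B,A}M^{-1}\mathsf K_{A,B}.
\]
The conditional probability of either spin at $x\notin A$ is $1/|\widetilde M^{-1}(x,x)|$, where $\widetilde M$ is the matrix of the corresponding configuration on $A\cup\{x\}$. It is thus at least $b$, which proves (F).

For a matrix $R$ indexed by sites, put $\partial_jR(x,y):=(x_j-y_j)R(x,y)$. This operation satisfies the Leibniz rule and annihilates diagonal matrices, and
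\[
\partial_j(M^{-1})=-M^{-1}(\partial_jM)M^{-1}.
\]
For $\ell\le m$, the operator $\partial_j^\ell\mathsf K$ is bounded, because its symbol is a multiple of a derivative of $\varphi$ of order $\ell$. It follows that $\|\partial_j^m\mathsf K^\xi\|\le C$ for $1\le j\le d$, with $C$ independent of $\xi$, $A$ and $B$. Therefore
\[
|\mathsf K^\xi(x,y)|\le C\|x-y\|_\infty^{-m}\qquad\text{for }x\ne y.
\]
The conditional covariance of $\omega_x$ and $\omega_y$ is $-|\mathsf K^\xi(x,y)|^2$. Dividing by the conditional variance of $\omega_x$ shows that (C) holds with $k(x,y)=C^2b^{-2}\|x-y\|_\infty^{-2m}$ for $x\ne y$ and $k(x,x)=0$. This kernel is summable since $2m>d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:query}]
We follow \cite{OSSS}, using the martingale bound of \cite{OS} for the total influence. Let $\bar\tau$ be the expected number of queries. Composing the tree with a uniformly chosen element of the group makes every revealment equal to $\bar\tau/|V|$. By Proposition \ref{pr:dob}, Theorem \ref{thm:1} and Lemma \ref{lem:field},
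\[
\Var f\le C_*\frac{\bar\tau}{|V|}\sum_x\Inf_x(f)\le\frac{C_*}{b^2u_-}\,\frac{\bar\tau}{|V|}\,\Cov(f,N).
\]
Since $k$ is symmetric, each query of the original tree changes the conditional mean of $N$ by at most $1+K$. The conditional mean of $N$ given all answers thus has variance at most $(1+K)^2\bar\tau$. As $f$ is a function of the answers, $\Cov(f,N)\le(1+K)\sqrt{\bar\tau}$. Rearranging proves the claim.
\end{proof}

\end{document}
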